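\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\U}{\mathfrak{C}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\med}[1]{\langle #1\rangle}

\begin{document}

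\title[NIP structures without homogeneous distal expansions]{A finitely homogeneous NIP structure with no finitely homogeneous distal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an NIP structure, homogeneous in a finite relational language, which is not interpretable in any distal structure homogeneous in a finite relational language. This refutes a conjecture of Simon.

The proof combines a variance maximization argument with a secret sharing scheme.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a finitely homogeneous NIP structure cannot always be made distal without leaving the class of finitely homogeneous structures.

\begin{definition}
A countable structure is \emph{finitely homogeneous} if its language is finite and relational and every isomorphism between finite substructures extends to an automorphism.
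\end{definition}

Distal structures, introduced in \cite{Sim13}, are the NIP structures with no stable part (the definition is recalled in Section~\ref{sec:prelim}). As part of a programme to classify the finitely homogeneous NIP structures, Simon proposed the following. It is one of the clauses of \cite[Conjecture 8.1]{Sim22}.

\begin{conjecture}\label{conj}
Every finitely homogeneous NIP structure is interpretable in a distal finitely homogeneous structure.
\end{conjecture}

For example, an equivalence relation with infinitely many infinite classes is not distal. It becomes distal, and remains finitely homogeneous, once we order the classes densely and order each class densely. The conjecture predicts that a repair of this kind is always available. We show that it is not, even if the interpretation may use parameters.

\begin{theorem}\label{thm:main intro}
There is a finitely homogeneous NIP structure which is not interpretable in any distal finitely homogeneous structure.
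\end{theorem}

This is Theorem~\ref{thm:main}. It follows, by taking a wreath product along $\Q$, from the next result.

\begin{theorem}\label{thm:R intro}
There is a finitely homogeneous NIP structure $R$, with transitive automorphism group, which has the following property. If $N$ is distal and finitely homogeneous and $R$ is interpreted in $N$ over a finite tuple $b\in N^{\eq}$, then the elements of $R$ do not all have the same type over $b$.
\end{theorem}

This is Theorem~\ref{thm:R}. The structure $R$ comes from an unrooted tree with a pure set attached to each leaf. Any two of these sets are in definable bijection, but going around a node of the tree exchanges two points. We show that, in a distal structure, finitely many points from one of the sets single out a direction in the tree. If all directions could be singled out in this way, then a point could be split into arbitrarily many shares, all of which are needed to locate it. This is impossible in a language of bounded arity.

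The method for finding the direction resembles a step in Kaplan's proof of the definable $(p,q)$-theorem \cite[Lemma 3.1]{Kap24}. There one chooses a type which alternates as much as possible along an indiscernible sequence. Maximality determines the behaviour of the type, and finitely many terms of the sequence then suffice to pin it down. We maximize an expected number of disagreements along the sequence instead, and show that nearly maximal choices have nearly the same average (compare the rounded averages of \cite{BKS}). The $(p,q)$-theorem itself is not used. The convexity estimate involved is the usual one for circumcentres in Hilbert space \cite[II.2]{BH99}, and the notion of secret sharing is taken from cryptography \cite{Sha79}.

\subsection*{A short history of the problem}
Conjecture~\ref{conj} was known for several classes of structures.
\begin{itemize}
\item Lachlan \cite{Lac87} showed that stable finitely homogeneous structures are interpretable in $(\Q,<)$.
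\item Simon \cite{Sim22} showed that primitive unstable $\omega$-categorical NIP structures of rank $1$ are already distal. He also proved that distal finitely homogeneous structures are finitely axiomatizable.
\item Onshuus and Simon \cite{OS21} proved the conjecture for rosy structures. This covers all binary languages, and it is the closest earlier work.
\item Bodor \cite{Bod25} showed that structures with sufficiently slow unlabelled growth are interpretable in $(\Q,<)$.
\end{itemize}
Outside the homogeneous setting, infinite fields of positive characteristic are not interpretable in distal structures \cite{CS18}. That obstruction is not available here, since finitely homogeneous structures interpret no infinite groups \cite{Mac91}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects what we need on homogeneity, alternation, distality and trees. Section~\ref{sec:construction} builds $R$ and the wreath product. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:final} contains some remarks and questions.

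\section{Preliminaries}\label{sec:prelim}

We write $\U$ for the monster model of the ambient theory and compute $\acl$ and $\dcl$ in $\U^{\eq}$. A tuple from the home sort is \emph{real}. A \emph{lift} of an imaginary is a real tuple representing it.

\subsection{Homogeneity and NIP}
A finitely homogeneous structure is $\omega$-categorical and eliminates quantifiers. In particular, a subset of an imaginary sort which is invariant over a finite tuple is definable over it. Naming finitely many parameters preserves NIP and distality, and up to interdefinability it preserves finite homogeneity. If the number of $1$-types over $n$ elements is bounded by a polynomial in $n$, then the structure is NIP.

\begin{fact}[Bounded alternation]\label{fact:cuts}
Let $N$ be finitely homogeneous and NIP. For every $n$ there is $w$ with the following property. Suppose that $(a_t)_{t\in\Q}$ is an indiscernible sequence of real tuples and $p$ is a real tuple, all of length at most $n$. Then there is a set $Z(p)\subseteq\Rr$ of size at most $w$ such that $(a_t)_{t\in U}$ is indiscernible over $p$ for every interval $U$ avoiding $Z(p)$.
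\end{fact}

This is shrinking of indiscernibles with its uniform bound (see \cite[Section 1.1]{Sim20}), applied to the finitely many atomic formulas. We fix a choice of $Z(p)$ and call its elements the \emph{cuts} of $p$. For an imaginary tuple we use the cuts of a lift.

\subsection{Distality}
\begin{definition}
An NIP theory is \emph{distal} if the following holds for all sets $B$ and all infinite sequences $I_1,I_2$ without endpoints: if $I_1+a+I_2$ is indiscernible and $I_1+I_2$ is indiscernible over $B$, then $I_1+a+I_2$ is indiscernible over $B$.
\end{definition}

If $T$ is distal then so is $T^{\eq}$. For this and for equivalent definitions, see \cite[Chapter 9]{Sim15} and \cite[Section 1]{ACGZ22}.

\subsection{Trees}
By a \emph{tree} we mean a binary $D$-set \cite{AN98}. This is a set $L$ of \emph{leaves} with a quaternary relation $xy|zw$, such that each finite subset is the set of leaves of a finite graph-theoretic tree with inner vertices of degree $3$, and $xy|zw$ says that the path from $x$ to $y$ misses the path from $z$ to $w$.

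Three distinct leaves have a median $\med{x,y,z}$. Medians are called \emph{nodes}, and they are imaginaries. Each node divides $L$ into three \emph{branches}.

If a leaf $d$ is chosen as the root, we write $m\leq_d m'$ when $m$ lies on the path from $d$ to $m'$. The predecessors of a node form a chain, and meets $m\wedge m'$ exist. For distinct leaves $x,y\neq d$ we put $x\wedge y=\med{d,x,y}$. If $m$ and $m'$ are $\leq_d$-incomparable, then the branch at $m$ containing $d$ and the branch at $m'$ containing $d$ together cover $L$.

\section{The construction}\label{sec:construction}

\subsection{Connections}

\begin{definition}
A \emph{connection} consists of a nonempty tree $L$, disjoint sets $S_x$ for $x\in L$, and bijections $f_{xy}\colon S_x\to S_y$ with $f_{xx}=\id$ and $f_{yx}=f_{xy}^{-1}$, such that the following holds for every $c\in L$.
\begin{itemize}
\item[$(*)_c$] For distinct $x,y\in L\setminus\{c\}$, the map $h_c(x,y):=f_{yc}\circ f_{xy}\circ f_{cx}$ is a transposition of $S_c$, and it depends only on the node $\med{c,x,y}$.
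\end{itemize}
The pair of points moved by $h_c(x,y)$ is the \emph{$c$-colour} of $\med{c,x,y}$.
\end{definition}

We view a connection as a structure on $L\sqcup\Sigma$, where $\Sigma=\bigsqcup_xS_x$. Its relations are the tree relation, the graph of the projection $\Sigma\to L$, and the union of the graphs of the $f_{xy}$.

\begin{lemma}\label{lem:base change}
If $(*)_c$ holds for one leaf $c$, then it holds for all leaves.
\end{lemma}

\begin{proof}
Root the tree at $c$ and identify each $S_x$ with $S_c$ by means of $f_{cx}$. Then $f_{cx}=\id$, and for distinct $x,y\neq c$ the map $f_{xy}$ is a transposition $\tau_{x\wedge y}$ depending only on $x\wedge y$.

Let $x\neq c$, let $y,z\neq x$ be distinct, and put $m=\med{x,y,z}$. Suppose that $m$ lies on the path from $x$ to $c$. Exchanging $y$ and $z$ only inverts $h_x(y,z)$, so we may assume that $x\wedge y=m$ and that either $z=c$ or $z\wedge x=z\wedge y$. Then $f_{zx}\circ f_{yz}=\id$, so $h_x(y,z)=\tau_m$.

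Otherwise $m=y\wedge z$, and $x\wedge y=x\wedge z$ is the node $n$ at which the path from $m$ meets the path from $x$ to $c$. Then $h_x(y,z)=\tau_n\tau_m\tau_n$. In both cases we get a transposition which, for fixed $x$, depends only on $m$.
\end{proof}

So a connection with a distinguished leaf $c$ amounts to a \emph{coloured tree}: a tree rooted at $c$, a set $S_c$, and an arbitrary assignment of a two-element subset of $S_c$ to each node. Embeddings of connections preserving $c$ correspond to embeddings of coloured trees.

Finite coloured trees amalgamate. Take the disjoint amalgam of the sets $S_c$, and attach the new subtrees of the two factors at distinct points of the edges of the base. (If the base has $c$ as its only leaf, join the two trees at a new node and give it a new colour.) Hence finite connections amalgamate. They also have the joint embedding property, since each contains a connection with one leaf and $\Sigma=\emptyset$.

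Let $D$ be their Fra\"\i ss\'e limit. It is a countable connection in which every finite set lies in a finite subconnection, every finite extension of a finite subconnection is realized, and every isomorphism of finite subconnections extends to an automorphism. The following properties are immediate. They are first-order, so they hold in all models of $\Th(D)$.

\begin{itemize}
\item[(D1)] Each $S_x$ is infinite.
\item[(D2)] Given a leaf $z$ and distinct nodes $m,m'$, every two-element subset of $S_z$ is the $z$-colour of a node strictly between $m$ and $m'$.
\item[(D3)] Given a leaf $d$ and $s_1,\dots,s_K\in S_d$, there are pairwise $\leq_d$-incomparable nodes $m_u$, for $u\in\{0,1\}^K$, such that if $u$ and $u'$ first differ at $i$, then the $d$-colour of $m_u\wedge m_{u'}$ contains $s_i$.
\end{itemize}

\begin{lemma}\label{lem:D}
The type of a tuple in $D$ is determined by the types of its subtuples of length at most $7$. There are finitely many types of each length, and $O(n^4)$ types of single elements over a set of size $n$.
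\end{lemma}

\begin{proof}
Given $a_1,\dots,a_n$, let $x_i$ be $a_i$ if it is a leaf and its projection otherwise, and put $c=x_1$. Consider the indexed family of subsets of $S_c$ consisting of the singletons $\{f_{x_ic}(a_i)\}$, for $a_i\in\Sigma$, and the $c$-colours of the nodes $\med{c,x_i,x_j}$. Its union is the fibre over $c$ of the least subconnection containing the tuple, and it has at most $3n$ elements.

The type of the tuple is therefore determined by the sorts of the entries, the tree on the $x_i$, and the Venn diagram of the family. By inclusion--exclusion, the Venn diagram is determined by the sizes of the intersections of subfamilies. All members have at most two elements, so each such size is the minimum of the sizes of intersections of at most three members of the subfamily. Three members involve at most six entries besides $a_1$. This proves the first two assertions.

A new element adds at most one leaf and one node to a finite subconnection. Its type is given by the edge on which the new node lies, the old points in its colour, and the position of one point in the fibre over $c$. This leaves $O(n\cdot n^2\cdot n)$ possibilities.
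\end{proof}

\begin{definition}
Let $R$ be the set of triples $(s,y,z)$ such that $s\in S_x$ for some leaf $x$, the leaves $x,y,z$ are distinct, and $s$ is moved by $h_x(y,z)$. Give $R$ one relation for each orbit of $\Aut(D)$ on $R^n$, for $n\leq7$.
\end{definition}

By Lemma~\ref{lem:D}, $R$ is finitely homogeneous, has polynomially many types over finite sets, and defines every $\Aut(D)$-invariant relation on $R$. All triples in $R$ generate isomorphic subconnections, so $\Aut(R)$ is transitive.

Both $L$ and $\Sigma$ are quotients of $R$, so $R$ interprets $D$ without parameters. Moreover, the map
\begin{equation}\label{eq:pairs}
(s,y,z)\longmapsto (x,\med{x,y,z})
\end{equation}
sends $R$ onto the set of all pairs consisting of a leaf and a node.

\subsection{The wreath product}

Fix $r_0\in R$. Let $W$ be the set of functions $x\colon\Q\to R$ taking the value $r_0$ at all but finitely many points. For distinct $x,y\in W$, let $\delta(x,y)$ be the least $\gamma$ with $x(\gamma)\neq y(\gamma)$.

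\begin{definition}
Let $M$ be the structure on $W\sqcup\Q$ with the following relations:
\begin{itemize}
\item a predicate for $\Q$;
\item the relations $\alpha<\beta$, where each of $\alpha,\beta$ is either a variable ranging over $\Q$ or an expression $\delta(x,y)$;
\item for each relation $P$ of $R$, the relation $P^*(x_1,\dots,x_n)$, which says that the $x_i\in W$ are not all equal and that $P(x_1(\gamma),\dots,x_n(\gamma))$ holds at the least $\gamma$ where they do not all agree.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:M}
$M$ is finitely homogeneous and NIP.
\end{lemma}

\begin{proof}
Let $g$ be a partial isomorphism with finite domain $A$. We may extend $g$ so that $A$ contains $\delta(a,a')$ for all distinct $a,a'\in A\cap W$. By density of $\Q$, we can then extend $g$ to any further element of $\Q$.

Let $x\in W\setminus A$. If $A\cap W=\emptyset$, send $x$ to any element of $W$. Otherwise let $\gamma$ be the maximum of $\delta(x,a)$ over $a\in A\cap W$, let $A_0$ be the set of $a$ attaining it, and fix $a_0\in A_0$. Extend $g$ to $\gamma$.

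The map $a(\gamma)\mapsto g(a)(g(\gamma))$, for $a\in A_0$, is a well-defined partial isomorphism of $R$. Here we use the relations $P^*$, and the transitivity of $R$ for constant tuples. Extend this map to $x(\gamma)$, with image $v$. Let $x'$ agree with $g(a_0)$ below $g(\gamma)$, take the value $v$ at $g(\gamma)$, and take the value $r_0$ above it.

Then $g\cup\{(x,x')\}$ is a partial isomorphism. Indeed, $\delta(x,a)=\gamma$ for $a\in A_0$, while $\delta(x,a)=\delta(a_0,a)$ for the other $a\in A\cap W$, and the same holds for the images. In an instance of $P^*$ involving $x$ and an element outside $A_0$, we may replace $x$ by $a_0$. The remaining instances are preserved by the choice of $v$. Back and forth now gives homogeneity.

The argument also shows that the type of $x$ over $A$ is determined by $a_0$, the position of $\gamma$ in $A\cap\Q$, and the type of $x(\gamma)$ over $\{a(\gamma):a\in A_0\}$ in $R$. So there are polynomially many $1$-types over finite sets.
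\end{proof}

The \emph{ball} $b(x,\gamma)$ is the class of $(x,\gamma)$ under the relation ``the second coordinates are equal, and the first coordinates agree below $\gamma$''. For $b=b(x,\gamma)$, let $R_b$ be the set of $y\in W$ agreeing with $x$ below $\gamma$, modulo agreement at $\gamma$. The relations $P^*$ make $R_b$ a copy of $R$, interpreted uniformly over $b$.

\begin{proposition}\label{prop:wreath}
Suppose that $M$ is interpreted without parameters in an $\omega$-categorical NIP structure $N$. Then there is a ball $b$ such that all elements of $R_b$ have the same type over $b$ in $N$.
\end{proposition}

\begin{proof}
Suppose not. Linearly order the finitely many types in $N$ of pairs $(b,v)$ with $v\in R_b$. For $b=b(x,\gamma)$, let $G(x,\gamma)$ say that the class $v$ of $x$ in $R_b$ makes the type of $(b,v)$ as small as possible among the elements of $R_b$.

The relation $G$ is invariant, hence definable in $N$. Its truth value depends only on $\gamma$ and the restriction of $x$ to $(-\infty,\gamma]$. By assumption, whatever $x$ is below $\gamma$, both truth values can be obtained by choosing $x(\gamma)$.

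Given $\gamma_1<\dots<\gamma_n$, we can thus choose $x(\gamma_1),\dots,x(\gamma_n)$ in turn so that $G(x,\gamma_i)$ follows any prescribed pattern. This contradicts NIP.
\end{proof}

\section{The proof of Theorem~\ref{thm:main intro}}\label{sec:proof}

In this section $N$ is a distal finitely homogeneous structure whose relations have arity at most $r$, where $r\geq2$, and $\U$ is its monster model. We assume that a model of $\Th(D)$ is interpreted in $\U$ over a finite imaginary tuple $b$. The notation $L$, $S_x$, $f_{xy}$ refers to this model. Types and indiscernibility are always meant in the sense of $\U$.

\begin{definition}
A node $m$ is \emph{visible} from a leaf $d$ if there is a finite tuple $\bar e$ from $S_d$ such that the conjugates of $m$ over $bd\bar e$ form a $\leq_d$-chain. We then say that $\bar e$ is a \emph{witness} for $m$.
\end{definition}

We show that some node is visible from some leaf, and that there is no leaf from which all nodes are visible.

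\subsection{Some node is visible}

Fix a leaf $c$. By (D1) and Ramsey's theorem, there is an indiscernible sequence of real tuples, indexed by $\Q$, which lifts a sequence $(e_t)_{t\in\Q}$ of distinct elements of $S_c$. Cuts refer to this sequence. For a leaf $x$, put $e^x_t=f_{cx}(e_t)$.

For $t\in\Q$, let $F_x(t)$ be the set of all $s\in S_x$ such that, for some open interval $U\ni t$, the sequence obtained from $(e^x_u)_{u\in U}$ by putting $s$ in place of $e^x_t$ is indiscernible. Since $U$ may be shrunk, $F_x(t)$ is unchanged if finitely many terms of $(e^x_u)_{u\in\Q}$ are altered.

\begin{lemma}\label{lem:fillers}
There is $w<\omega$ such that for all leaves $x,y$:
\begin{enumerate}
\item $e^x_t\in F_x(t)$ for all but finitely many $t$;
\item each $s\in S_x$ belongs to $F_x(t)$ for only finitely many $t$;
\item $f_{xy}(F_x(t))=F_y(t)$ for all but at most $w$ values of $t$.
\end{enumerate}
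\end{lemma}

\begin{proof}
(1) This holds whenever $t$ is not a cut of $bcx$.

(2) Suppose that $t$ is not a cut of $bcxs$. On a small interval $U\ni t$, the sequence $(e^x_u)$ is indiscernible over $s$, so none of its terms equals $s$. If $s\in F_x(t)$, then after shrinking $U$, distality shows that the sequence with $s$ in place of $e^x_t$ is indiscernible over $s$. This is absurd, as exactly one of its terms equals $s$.

(3) By Fact~\ref{fact:cuts}, the number of cuts of $bcxy$ is bounded independently of $x$ and $y$. Suppose that $t$ is not one of them, and let $U\ni t$ be an open interval on which $(e_u)$ is indiscernible over $bcxy$. The map $f_{yc}f_{xy}f_{cx}$ moves at most two points, and these are algebraic over $bcxy$. So it fixes $e_u$ for $u\in U$, which means that $f_{xy}(e^x_u)=e^y_u$.

Let $s\in F_x(t)$. By distality, after shrinking $U$, the sequence $(e^x_u)_{u\in U}$ with $s$ in place of $e^x_t$ is indiscernible over $bxy$. Applying $f_{xy}$ gives $f_{xy}(s)\in F_y(t)$. The other inclusion is symmetric.
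\end{proof}

We now measure how much the sets $F_x(t)$ disagree as $x$ ranges over a branch.

An \emph{array} at a leaf $z$ is a real-valued function on $\Q\times\mathcal P(S_z)$. We write $\|\cdot\|$ for the $\ell^2$-norm, which will only be applied to finitely supported arrays. A bijection $S_z\to S_{z'}$ transports arrays at $z$ to arrays at $z'$, linearly and preserving the norm.

For a leaf $x$, let $g_z(x)$ be the array with value $1$ at $(t,f_{xz}(F_x(t)))$ for each $t$, and value $0$ elsewhere. By Lemma~\ref{lem:fillers}(3), $\|g_z(x)-g_z(z)\|^2\leq2w$. For distinct leaves $x,z,z'$, the definition of $h_z$ gives
\begin{equation}\label{eq:holonomy}
f_{z'z}\,g_{z'}(x)=h_z(x,z')\,g_z(x).
\end{equation}
For a finitely supported probability measure $\mu$ on $L$, define the mean and the variance
\[
g_z(\mu)=\sum_x\mu(x)\,g_z(x),\qquad V_z(\mu)=\sum_x\mu(x)\,\|g_z(x)-g_z(\mu)\|^2\leq 2w.
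\]
Equivalently, $V_z(\mu)$ is the expected number of $t$ at which $f_{xz}(F_x(t))\neq f_{yz}(F_y(t))$, for independent $x,y$ with law $\mu$. We have the usual identity
\begin{equation}\label{eq:variance}
V_z\Big(\frac{\mu_1+\mu_2}{2}\Big)=\frac{V_z(\mu_1)+V_z(\mu_2)}{2}+\frac14\,\|g_z(\mu_1)-g_z(\mu_2)\|^2 .
\end{equation}

Let $B$ be a branch and let $z,z'\notin B$ be distinct. The node $\med{z,x,z'}$ is the same for all $x\in B$, and hence so is $h_z(x,z')$. By \eqref{eq:holonomy}, $V_z(\mu)=V_{z'}(\mu)$ for every $\mu$ supported on $B$. We may therefore define
\[
V(B)=\sup\{V_z(\mu):\mu\text{ supported on }B\}\qquad(z\notin B),
\]
and let $v$ be the infimum of $V(B)$ over all branches.

Call $B$ \emph{calm} if $V(B)<v+\frac1{16}$. Call a measure $\mu$ supported on a branch $A$ \emph{full} for $A$ if $V_z(\mu)>v-\frac1{16}$ for $z\notin A$. Calm branches exist, and every branch has a full measure.

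Suppose that $B$ is calm, $z\notin B$, and $\mu_1,\mu_2$ are full for branches $A_1,A_2\subseteq B$. Then \eqref{eq:variance} gives
\begin{equation}\label{eq:close}
\|g_z(\mu_1)-g_z(\mu_2)\|<1/\sqrt2 .
\end{equation}

\begin{lemma}\label{lem:no cover}
No two calm branches cover $L$.
\end{lemma}

\begin{proof}
Suppose that $B\cup B'=L$, where $B$ and $B'$ are calm branches at nodes $m$ and $m'$. Then $m\neq m'$, the branch $B$ points towards $m'$, and $B'$ points towards $m$. Choose $z\notin B$ and $z'\notin B'$. The path from $z$ to $z'$ passes through $m$ and $m'$. At any node $n$ strictly between $m$ and $m'$, the branch leaving this path is contained in $B\cap B'$, and $\med{z,x,z'}=n$ for each of its leaves $x$.

Choose such a node $n_1$. Let $A_1$ be its side branch, let $\mu_1$ be full for $A_1$, and let $\tau_1$ be the transposition of the $z$-colour $\{s,s'\}$ of $n_1$. Since $\mu_1$ has finite support, Lemma~\ref{lem:fillers} gives $t\in\Q$ such that
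\begin{itemize}
\item $f_{xz}(F_x(t))=F_z(t)$ for all $x$ in the support of $\mu_1$;
\item $e^z_t\in F_z(t)$ and $s,s'\notin F_z(t)$.
\end{itemize}
By (D2), there is a node $n_2$ strictly between $m$ and $m'$ whose $z$-colour is $\{e^z_t,s\}$. Define $A_2$, $\mu_2$ and $\tau_2$ as before.

We apply \eqref{eq:close} twice: to $B$ with base $z$, and to $B'$ with base $z'$. By \eqref{eq:holonomy}, $f_{z'z}\,g_{z'}(\mu_i)=\tau_i\,g_z(\mu_i)$. So we get
\[
\|g_z(\mu_1)-g_z(\mu_2)\|<1/\sqrt2,\qquad \|\tau_1g_z(\mu_1)-\tau_2g_z(\mu_2)\|<1/\sqrt2 .
\]
Hence $\|\tau_1g_z(\mu_1)-\tau_2g_z(\mu_1)\|<\sqrt2$.

However, row $t$ of $g_z(\mu_1)$ is the unit vector at $F_z(t)$. The set $F_z(t)$ is preserved by $\tau_1$ and not by $\tau_2$. So row $t$ alone contributes $2$ to the square of this norm, a contradiction.
\end{proof}

\begin{proposition}\label{prop:some}
Some node is visible from some leaf.
\end{proposition}

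\begin{proof}
Let $B$ be a calm branch at a node $m$. Choose $d\in B$ and put $E=\{e^d_t:t\in\Q\}\subseteq S_d$.

For every leaf $x$, the sequences $(f_{dx}(e^d_t))_t$ and $(e^x_t)_t$ differ in at most two places. So $F_x(t)$ can be computed from the first of them. It follows that any $\sigma\in\Aut(\U/bdE)$ satisfies $\sigma(F_x(t))=F_{\sigma(x)}(t)$, and therefore preserves calmness.

Thus $\sigma(B)$ is a calm branch at $\sigma(m)$ containing $d$. By Lemma~\ref{lem:no cover}, $m$ and $\sigma(m)$ are $\leq_d$-comparable. By compactness, there is a finite tuple $\bar e$ from $E$ such that every conjugate of $m$ over $bd\bar e$ is comparable with $m$. Applying automorphisms over $bd\bar e$, we see that any two of these conjugates are comparable.
\end{proof}

\subsection{Not all nodes are visible}

\begin{lemma}\label{lem:meet}
Let $m,m'$ be $\leq_d$-incomparable nodes which are visible from $d$, with witnesses $\bar e,\bar e'$. Then the $d$-colour of $m\wedge m'$ is contained in $\acl(bd\bar e\bar e')$.
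\end{lemma}

\begin{proof}
Let $C$ be the downward closure of the set of conjugates of $m$ over $bd\bar e$. It is a chain definable over $bd\bar e$. Define $C'$ in the same way for $m'$.

A node in $C\cap C'$ is comparable with both $m$ and $m'$. Since these are incomparable, it lies below both. Hence $m\wedge m'$ is the greatest element of $C\cap C'$, and it belongs to $\dcl(bd\bar e\bar e')$.
\end{proof}

\begin{lemma}[Secret sharing]\label{lem:sharing}
Suppose that every node is visible from $d$. Then for all $\ell,n\geq1$ there is $n'$ with the following property. For every finite nonempty $X\subseteq S_d^n$ there are finitely supported probability measures $P_a$, for $a\in X$, on sequences $(p_1,\dots,p_\ell)$ of tuples from $S_d$ of length at most $n'$, such that:
\begin{enumerate}
\item $a\in\acl(bdp_1\dots p_\ell)$ for every sequence in the support of $P_a$;
\item for each $i\leq\ell$, the law of $(p_j)_{j\neq i}$ under $P_a$ does not depend on $a$.
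\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many types of nodes over $bd$, so there is $k$ such that every node has a witness of length $k$. We use induction on $\ell$. For $\ell=1$, take $p_1=a$.

For $\ell=2$, enumerate $X$ as $a^1,\dots,a^K$. For each $j\leq n$, apply (D3) to the $j$-th coordinates $a^1_j,\dots,a^K_j$. This gives nodes $m_{j,u}$ for $u\in\{0,1\}^K$. Let $q_u\in S_d^{nk}$ be a concatenation of witnesses for $m_{1,u},\dots,m_{n,u}$.

To define $P_{a^i}$, choose $(u,u')$ uniformly among the pairs which first differ at $i$, and output $(q_u,q_{u'})$. Property (1) follows from Lemma~\ref{lem:meet}. Property (2) holds because each of $u$ and $u'$ is uniform on $\{0,1\}^K$, whatever $i$ is.

For $\ell>2$, first split $a$ into two tuples $(p_1,q)$ as above. The possible values of $q$ form a finite subset of $S_d^{nk}$. By induction, split $q$ into $(p_2,\dots,p_\ell)$, using fresh randomness. The bound on the lengths does not depend on $X$, and (1) is clear.

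For (2), the law of $(p_2,\dots,p_\ell)$ is determined by the law of $q$, which does not depend on $a$. If we omit $p_i$ for some $i\geq2$, then conditionally on $(p_1,q)$ the remaining tuples among $p_2,\dots,p_\ell$ have a fixed law. Their joint law with $p_1$ is the product of this fixed law and the law of $p_1$, and neither depends on $a$.
\end{proof}

\begin{proposition}\label{prop:not all}
There is no leaf from which every node is visible.
\end{proposition}

\begin{proof}
Suppose that $d$ is such a leaf. Take an indiscernible sequence $(\hat a_t)_{t\in\Q}$ of real tuples lifting distinct elements $a_t\in S_d$. Cuts now refer to this sequence. Fix a lift $A$ of $bd$. Also fix a lift of each element of $S_d$, and for a tuple $p$ from $S_d$ write $\hat p$ for the resulting lift.

Apply Lemma~\ref{lem:sharing} with $\ell=r$ and $n=1$. By Fact~\ref{fact:cuts}, there is $w'$ bounding the number of cuts of any tuple consisting of $A$ and the lifts of $r-1$ tuples of length at most $n'$. Let $K>rw'$ and $X=\{a_1,\dots,a_K\}$.

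Choose $t$ uniformly from $\{1,\dots,K\}$, and then choose $(p_1,\dots,p_r)$ according to $P_{a_t}$. For each $i\leq r$, the tuple
\[
A_i:=A\,(\hat p_j)_{j\neq i}
\]
is independent of $t$, by Lemma~\ref{lem:sharing}(2). So $t$ is a cut of $A_i$ with probability at most $w'/K$. As $rw'<K$, there is an outcome in which $t$ is not a cut of any $A_i$.

Fix this outcome, and let $U\ni t$ be an open interval on which $(\hat a_u)$ is indiscernible over each $A_i$. An atomic formula with an argument from the sequence has at most $r-1$ other arguments, so its parameters from $A\hat p_1\dots\hat p_r$ all lie in one $A_i$. By quantifier elimination, $(\hat a_u)_{u\in U}$ is indiscernible over $A\hat p_1\dots\hat p_r$. Hence $a_t\notin\acl(bdp_1\dots p_r)$, contradicting Lemma~\ref{lem:sharing}(1).
\end{proof}

\subsection{Conclusion}

\begin{theorem}[Theorem~\ref{thm:R intro}]\label{thm:R}
If $R$ is interpreted in a distal finitely homogeneous structure over a finite imaginary tuple $b$, then the elements of $R$ do not all have the same type over $b$.
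\end{theorem}

\begin{proof}
Suppose that they do. This type is isolated, so the same is true in the monster model, where we obtain a model of $\Th(D)$ interpreted over $b$. The map \eqref{eq:pairs} is $b$-definable and surjective, so all pairs consisting of a leaf and a node are conjugate over $b$.

Visibility is invariant over $b$. By Proposition~\ref{prop:some}, every node is visible from every leaf. This contradicts Proposition~\ref{prop:not all}.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main intro}]\label{thm:main}
The structure $M$ is finitely homogeneous and NIP, and it is not interpretable in any distal finitely homogeneous structure.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:M}. Suppose that $M$ is interpreted in a distal finitely homogeneous structure $N$, and name the parameters of the interpretation. By Proposition~\ref{prop:wreath}, there is a ball $b$ such that all elements of $R_b\cong R$ have the same type over $b$. This contradicts Theorem~\ref{thm:R}.
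\end{proof}

\section{Final thoughts and questions}\label{sec:final}

\begin{remark}
The proof gives slightly more: $M$ is not interpretable in any distal structure $N$ which is itself interpretable in a finitely homogeneous NIP structure $N'$. Indeed, such an $N$ is $\omega$-categorical. Define visibility and the sets $F_x(t)$ in $N$, but choose the two indiscernible sequences in $N'$ and compute their cuts there. The last paragraph of the proof of Proposition~\ref{prop:not all} then uses quantifier elimination in $N'$, and the rest is unchanged.
\end{remark}

The bound on the arity is used in an essential way in Proposition~\ref{prop:not all}. So our argument does not decide the following weakening of Conjecture~\ref{conj}.

\begin{question}
Does every finitely homogeneous NIP structure have a distal expansion? Does $M$ have an $\omega$-categorical one?
\end{question}

Lemma~\ref{lem:M} and Proposition~\ref{prop:wreath} hold for any transitive finitely homogeneous structure with polynomially many types over finite sets in place of $R$. One example is the set of injective $k$-tuples from a pure set. A positive answer to the next question would therefore give a simpler counterexample.

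\begin{question}
Is there $k$ such that no infinite set interpreted over a finite tuple $b$ in a distal finitely homogeneous structure has only one type of injective $k$-tuples over $b$?
\end{question}

\end{document}
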